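\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Skew-orthogonal polynomials and the vector $\eps$-algorithm]{Skew-orthogonal polynomials and the convergence of the vector $\eps$-algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
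Wynn's vector $\eps$-algorithm evaluates the generalized inverse vector-valued Pad\'e approximants. Their denominators are skew-orthogonal polynomials, and they are generated by an integrable lattice with Pfaffian tau-functions \cite{CHHL}. We prove that the diagonal approximants converge for linear iterations $s_{k+1}=As_k+d$, where $A$ is a bounded operator on a real Hilbert space that need not be symmetric or normal. The tau-functions are positive until the exact solution is reached, so the algorithm never breaks down prematurely. Only boundedly many poles lie in any compact subset of the unbounded component of the resolvent set. If the spectrum lies in a compact set $K$ with connected complement, $1\notin K$, and $K$ is convex or has empty interior, then $2n$ steps of the iteration yield an error of at most $\exp(-2ng(1)+o(n))$, where $g$ is the Green function of $\C\setminus K$. The estimate is independent of the dimension, and no Krylov subspace method has a better exponent. For normal operators the tau-functions are partition functions of symplectic ensembles, and the condition on the shape of $K$ can be removed. An example shows that it cannot be removed in general.
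\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Orthogonal polynomials stand behind several of the best understood algorithms of numerical analysis. The qd algorithm is a discrete Toda lattice, the scalar $\eps$-algorithm is the discrete potential KdV equation, and the conjugate gradient method evaluates the orthogonal polynomials of a spectral measure (see \cite{HJN} for the first two). Integrability explains why such algorithms can be run by local rules. Their convergence rests on other facts: the positivity of Hankel determinants, the location of the zeros, and an extremal property of the polynomials. For vector Pad\'e approximation the local rules are known, but these other facts have been missing.

The vector $\eps$-algorithm was introduced by Wynn in 1962 \cite{Wynn}. Given real vectors $s_0,s_1,\dots$, it fills a table by the rule
\begin{equation}\label{eq:rule}
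\eps_{-1}^{(j)}=0,\qquad \eps_0^{(j)}=s_j,\qquad
\eps_{k+1}^{(j)}=\eps_{k-1}^{(j+1)}+\bigl(\eps_k^{(j+1)}-\eps_k^{(j)}\bigr)^{-1},
\end{equation}
where $v^{-1}=v/\|v\|^2$. The even entries are values of the generalized inverse vector-valued Pad\'e approximants (GIPAs) \cite{GM,GMJ}, whose denominators are Pfaffians \cite{GBW}. Chang, He, Hu and Li \cite[Section 4.1]{CHHL} placed these denominators in their family of partial-skew-orthogonal polynomials and derived a discrete integrable lattice which computes them. They assumed that the Pfaffian tau-functions do not vanish, and they left the analysis of the algorithm for future work.

The basic test for a vector extrapolation method is a linear iteration
\begin{equation}\label{eq:iter}
s_{k+1}=As_k+d,\qquad s=(1-A)^{-1}d.
\end{equation}
Three kinds of results are available for \eqref{eq:rule} in this setting. McLeod \cite{McL} proved finite termination in finite dimension, provided that no division by zero occurs. Graves-Morris and Saff \cite{GS} proved theorems of de Montessus type, which describe $\eps_{2n}^{(j)}$ for fixed $n$ as $j\to\infty$. Salam and Graves-Morris \cite{SG} showed that the algorithm is a Krylov subspace method, and related it to a Lanczos method for a special class of matrices. See \cite{GR,GRS,Sidi} for surveys. None of these results estimates the error as the order $n$ grows, and we know of no such estimate in the literature. There are two visible obstacles. The approximants are not defined by minimizing a norm, in contrast with GMRES \cite{SS}. Moreover, diagonal Pad\'e approximants of general functions have spurious poles and may diverge \cite{Stahl}.

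In this paper we give a convergence theory for the diagonal $\eps_{2n}=\eps_{2n}^{(0)}$, for bounded operators on real Hilbert spaces. First, the rule \eqref{eq:rule} never divides by zero before it has produced $s$ (Theorem \ref{th:nobreak}). Second, let the spectrum of $A$ lie in a compact set $K$ with connected complement and $1\notin K$, and let $g$ be the Green function of $\C\setminus K$ with pole at infinity. If $K$ is convex up to a polar set, or has empty interior, then for every $\theta>e^{-g(1)}$
\begin{equation}\label{eq:main}
\|s-\eps_{2n}\|\le C\,\theta^{2n}\,\|s-s_0\| .
\end{equation}
The constant depends only on $K$, $\theta$ and a bound for the resolvent outside $K$ (Theorems \ref{th:conv} and \ref{th:vea}). The entry $\eps_{2n}$ uses $2n$ steps of \eqref{eq:iter}, and $e^{-g(1)}$ is the optimal reduction factor per step for Krylov subspace methods \cite{Nev}. So Wynn's rule attains the worst-case rate of GMRES. Third, \eqref{eq:main} holds for normal operators whatever the shape of $K$ (Theorem \ref{th:normal}), while for non-normal operators and non-convex $K$ the error can grow exponentially (Theorem \ref{th:counter}).

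What replaces the extremal property is the divisibility axiom of the GIPA: the denominator divides the square of the numerator. For a resolvent this confines the poles, in analogy with the lemma of Widom \cite{Widom} for orthogonal polynomials. It also produces a second polynomial, whose logarithmic size outside $K$ is the absolute value of that of the normalized denominator. The maximum principle for this polynomial then forces the denominator to be large. In the convex case the last step is a comparison across a circle, in the spirit of Gonchar's theorem on pole-free scalar Pad\'e approximants \cite{Gonchar}.

Section \ref{sec:alg} contains the algebraic results: positivity of the tau-functions, location of the poles and absence of breakdown. The convergence theorem is proved in Section \ref{sec:conv}. Section \ref{sec:beyond} treats normal operators and the counterexample, and Section \ref{sec:concl} discusses what remains open. The standard facts on Pfaffians and potentials that we use are stated in Appendix \ref{app}.

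\section{Vector Pad\'e approximants and skew-orthogonal polynomials}\label{sec:alg}

Throughout, $H$ is a real Hilbert space of finite or infinite dimension and $H_\C$ is its complexification. We write $v\cdot w$ for the complex \emph{bilinear} extension of the inner product, so that $\|v\|^2=v\cdot\bar v$. Spectra, resolvents and numerical ranges refer to $H_\C$.

\subsection{Approximants with Pfaffian expressions}

Given $c_0,c_1,\ldots\in H$, put $f(z)=\sum_{k\ge0}c_kz^{-k-1}$ and let $\cL:\C[x]\to H_\C$ be the linear map with $\cL(x^k)=c_k$. For polynomials $F,G$ define
\begin{equation}\label{eq:form}
\cB(F,G)=\frac{F(x)G(y)-G(x)F(y)}{y-x}=\sum_{i,j}\beta_{ij}x^iy^j,\qquad
\langle F,G\rangle=\sum_{i,j}\beta_{ij}\,c_i\cdot c_j .
\end{equation}
This is a skew-symmetric inner product. Since $\cB(F,xG)-\cB(xF,G)=F(x)G(y)+G(x)F(y)$, we have, for every $a\in\C$,
\begin{align}
\langle F,(x-a)G\rangle-\langle (x-a)F,G\rangle&=2\,\cL(F)\cdot\cL(G),\label{eq:disp}\\
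\langle F,(x-a)F\rangle&=\cL(F)\cdot\cL(F).\label{eq:square}
\end{align}
With the Pfaffian entries $\Pf(i,j)=\langle x^i,x^j\rangle$ and $\Pf(i,z)=z^i$, set
\[
\tau_{2n}=\Pf(0,1,\dots,2n-1),\qquad q_n(z)=\frac1{\tau_{2n}}\Pf(0,1,\dots,2n,z),
\]
where $\tau_0=1$ and $q_n$ is defined when $\tau_{2n}\ne0$. Then $q_n$ is the real monic skew-orthogonal polynomial of degree $2n$, and by (A2)
\begin{equation}\label{eq:sop}
\langle q_n,x^j\rangle=0\quad(0\le j\le 2n),\qquad \langle q_n,x^{2n+1}\rangle=\frac{\tau_{2n+2}}{\tau_{2n}}.
\end{equation}
Finally, let
\[
S_z(x)=\frac{q_n(x)-q_n(z)}{x-z},\qquad N_n(z)=\cL(S_z),\qquad R_n(z)=\frac{N_n(z)}{q_n(z)}.
\]

\begin{lemma}\label{lem:gipa}
Let $\tau_{2n}\ne0$. Then $f-R_n=O(z^{-2n-1})$ at infinity, there is a scalar polynomial $p_n$ with
\begin{equation}\label{eq:div}
N_n\cdot N_n=q_np_n,
\end{equation}
and
\begin{equation}\label{eq:tau}
\tau_{2n+2}=\tau_{2n}\,\|\cL(q_n)\|^2 .
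\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $N_n$ is the polynomial part of $q_nf$. By \eqref{eq:square} and \eqref{eq:sop},
\[
N_n(z)\cdot N_n(z)=\langle S_z,(x-z)S_z\rangle=\langle S_z,q_n-q_n(z)\rangle=q_n(z)\langle 1,S_z\rangle,
\]
and $\langle1,S_z\rangle$ is a polynomial in $z$. The same two formulae give $\tau_{2n+2}/\tau_{2n}=\langle q_n,xq_n\rangle=\|\cL(q_n)\|^2$.
\end{proof}

The first two assertions are the axioms of the GIPA of type $[2n/2n]$ in the variable $1/z$. Thus $R_n$ is the diagonal GIPA, in the Pfaffian form of \cite{GBW,CHHL}. We shall need the classical reduction in the scalar case once, and include its proof.

\begin{lemma}\label{lem:scalar}
If $H=\R$, then $\tau_{2n}=\bigl(\det(c_{i+j})_{0\le i,j<n}\bigr)^2$.
\end{lemma}

\begin{proof}
Both sides are polynomials in the $c_k$, so we may assume that the Hankel determinants are nonzero. Let $\pi$ be the monic polynomial of degree $k$ with $\cL(x^j\pi)=0$ for $j<k$. A polynomial of degree less than $2k$ has the form $\pi G_1+G_0$ with $\deg G_i<k$, and
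\[
\cB(\pi^2,\pi G_1)=\pi(x)\pi(y)\cB(\pi,G_1),\qquad
\cB(\pi^2,G_0)=\pi(x)\cB(\pi,G_0)+G_0(x)\pi(y)\cB(\pi,1).
\]
Each $\cB(\pi,\cdot)$ here has degree less than $k$ in each variable, so $\cL\otimes\cL$ annihilates all these terms. Inductively $q_k=\pi^2$ and $\tau_{2k+2}=\tau_{2k}\cL(\pi^2)^2$. As $\cL(\pi^2)$ is the ratio of consecutive Hankel determinants, the lemma follows.
\end{proof}

\subsection{Tau-functions and poles for a resolvent}

From now on $c_k=A^kb$, where $A$ is a bounded operator on $H$ and $b\in H$. Then $\cL(F)=F(A)b$ and $f(z)=(z-A)^{-1}b$. When necessary we display the vector, as in $\langle\cdot,\cdot\rangle_b$ and $\tau_{2n}[b]$. For a real polynomial $S$ we have $\cB(SF,SG)=S(x)S(y)\cB(F,G)$, so
\begin{equation}\label{eq:mult}
\langle SF,SG\rangle_b=\langle F,G\rangle_{S(A)b}.
\end{equation}
The error of the approximant takes the form
\begin{equation}\label{eq:err}
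f(z)-R_n(z)=\frac{(z-A)^{-1}v_n}{q_n(z)},\qquad v_n=q_n(A)b .
\end{equation}

\begin{theorem}\label{th:poles}
There is an $n_*\in\{0,1,\dots,\infty\}$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\tau_{2n}>0$ for $n\le n_*$, and $\tau_{2n}=0$ for $n>n_*$.
\item If $n<n_*$, then $v_n\neq0$ and $q_n$ has no real zeros. Each zero $\zeta$ of $q_n$ admits a nonzero $t\in H$ such that
\begin{equation}\label{eq:srg}
|\zeta-a|=\frac{\|(A-a)t\|}{\|t\|}\qquad\text{for all }a\in\R .
\end{equation}
In particular $|\zeta|\le\|A\|$, and $|\zeta-a|\ge\|(a-A)^{-1}\|^{-1}$ for real $a\notin\sigma(A)$.
\item If $n=n_*<\infty$, then $R_n=f$ and every zero of $q_n$ is an eigenvalue of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:tau}, $\tau_{2n+2}=\tau_{2n}\|v_n\|^2$. Let $n_*$ be the first $n$ with $v_n=0$, or $\infty$ if there is none. If $v_n=0$, then $R_n=f$ by \eqref{eq:err}, and $\langle q_n,q_nG\rangle=0$ for all $G$ by \eqref{eq:mult}. Division by $q_n$ and \eqref{eq:sop} show that $q_n$ is orthogonal to every polynomial. Hence all later Pfaffians vanish, which proves (i).

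Let $n<n_*$ and $q_n=(x-\zeta)S$. By \eqref{eq:div} the vector $N_n(\zeta)=S(A)b$ satisfies $S(A)b\cdot S(A)b=0$. If $\zeta$ were real, this would give $S(A)b=0$ and so $v_n=0$. Therefore $S=(x-\bar\zeta)T$ with $T$ real, and $t=T(A)b$ is a nonzero real vector. The real quadratic polynomial $a\mapsto (A-a)t\cdot(A-a)t$ vanishes at $\bar\zeta$, so it equals $\|t\|^2(a-\zeta)(a-\bar\zeta)$. This is \eqref{eq:srg}.

Let $n=n_*$, and suppose that $q_n=(x-\zeta)S$ where $\zeta$ is not an eigenvalue. Then $S(A)b=0$. The minimal polynomial $\chi$ of $b$ divides $S$, and $\chi(\zeta)\ne0$. By \eqref{eq:disp}, $\langle S,(x-\zeta)G\rangle=\langle q_n,G\rangle=0$ for all $G$. By \eqref{eq:mult}, $\langle S,\chi\rangle=0$. So $S$, which has degree $2n-1$, is orthogonal to every polynomial. This contradicts $\tau_{2n}\ne0$.
\end{proof}

For $n>n_*$ we put $R_n=f$.

\begin{remark}
The points $\zeta$ satisfying \eqref{eq:srg} for some $t$ form the scaled relative graph of $A$ \cite{RHY}. It plays the role which the numerical range plays for Ritz values. Unlike the numerical range, it stays away from every real point of the resolvent set.
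\end{remark}

\begin{remark}
The lattice of \cite[Section 4.1]{CHHL} arises from multiplying the weight by polynomial factors. By \eqref{eq:mult}, such a deformation replaces $b$ by $S(A)b$. If the vectors $A^kb$ are linearly independent, then $n_*=\infty$ for all these vectors, and all the deformed Pfaffians $\tau_{2n}[S(A)b]$ with $S\ne0$ are positive.
\end{remark}

\subsection{Relation with the vector $\eps$-algorithm}

We use the following theorem of Graves-Morris and Jenkins \cite{GM,GMJ} (see also \cite{GRS}). As rational functions of $s_j,\dots,s_{j+2n}$, the even entries of \eqref{eq:rule} are
\begin{equation}\label{eq:gmj}
\eps_{2n}^{(j)}=s_j+R_n(1),\qquad\text{where $R_n$ is built from } c_k=s_{j+k+1}-s_{j+k}.
\end{equation}
Only finitely many vectors are involved, so the dimension of $H$ is immaterial. By continuity, \eqref{eq:gmj} holds whenever the left side can be computed, $\tau_{2n}\neq0$ and $q_n(1)\ne0$.

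Consider the iteration \eqref{eq:iter} with $1\notin\sigma(A)$, and put
\[
\xi=s-s_0,\qquad b=s_1-s_0=(1-A)\xi,\qquad \eps_{2n}=s_0+R_n(1).
\]
Then $s_{k+1}-s_k=A^kb$, and $q_n(1)\ne0$ for $n\le n_*$ by Theorem \ref{th:poles}.

\begin{lemma}\label{lem:error}
For $n\le n_*$,
\begin{equation}\label{eq:ratio}
s-\eps_{2n}=\frac{q_n(A)\xi}{q_n(1)},\qquad
\tau_{2n+2}[\xi]=\|s-\eps_{2n}\|^2\;\tau_{2n}[(1-A)^2\xi].
\end{equation}
\end{lemma}

\begin{proof}
The first formula is \eqref{eq:err} at $z=1$. Put $\pi=q_n/q_n(1)$. The basis
\[
\pi,\quad (x-1)\pi,\quad (x-1)^2,\quad\dots,\quad(x-1)^{2n+1}
\]
is unitriangular with respect to the powers of $x-1$. By (A1) it can be used to compute $\tau_{2n+2}[\xi]$. For $2\le j\le 2n+1$, \eqref{eq:mult} and \eqref{eq:sop} give
\[
\langle(x-1)\pi,(x-1)^j\rangle_\xi=\langle\pi,(x-1)^{j-1}\rangle_b=0 .
\]
Also $\langle\pi,(x-1)\pi\rangle_\xi=\|\pi(A)\xi\|^2$ by \eqref{eq:square}. Expand the Pfaffian along the second basis element. By \eqref{eq:mult}, the remaining minor is $\tau_{2n}[(1-A)^2\xi]$.
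\end{proof}

\begin{theorem}\label{th:nobreak}
Let $1\notin\sigma(A)$. Suppose that the columns $0,\dots,2n$ of \eqref{eq:rule} have been computed for the iteration \eqref{eq:iter}, and that no entry in an even column equals $s$. Then the columns $2n+1$ and $2n+2$ can be computed without division by zero, and $\eps^{(0)}_{2n+2}=\eps_{2n+2}$.
\end{theorem}

\begin{proof}
By induction on the column, \eqref{eq:gmj} and Theorem \ref{th:poles} show that $n<n_*$ for each of the vectors $A^jb$. It suffices to consider the differences between the entries with $j=0$ and $j=1$.

Let $\tilde q_n$, $\tilde R_n$ belong to the vector $Ab$, and put $D(z)=z^{-1}(b+\tilde R_n(z))-R_n(z)$. Then $D(1)=\eps_{2n}^{(1)}-\eps_{2n}^{(0)}$. Since $f(z)=z^{-1}(b+(z-A)^{-1}Ab)$, formula \eqref{eq:err} gives $D(z)=v_nz^{-2n-1}+O(z^{-2n-2})$. By \eqref{eq:div} the function $z^2q_n\tilde q_n\,D\cdot D$ is a polynomial. It tends to $\|v_n\|^2$ at infinity, so it equals this nonzero constant. Thus $D(1)\ne0$, and column $2n+1$ exists.

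Now perturb $s_0,\dots,s_{2n+2}$ within their linear span. The denominators in \eqref{eq:rule} are rational functions of the data. They do not vanish identically, as generic collinear data show. So $\eps_{2n+2}^{(0)}$ can be computed on a dense set of data, and there
\[
\|\eps_{2n+1}^{(1)}-\eps_{2n+1}^{(0)}\|\;\|\eps_{2n+2}^{(0)}-\eps_{2n}^{(1)}\|=1 .
\]
For the unperturbed data we have $\tau_{2n+2}>0$ and $q_{n+1}(1)\ne0$. By \eqref{eq:gmj} the second factor therefore stays bounded as the perturbation tends to zero. The first factor is continuous, so it is nonzero in the limit. Hence column $2n+2$ exists, and \eqref{eq:gmj} identifies its entries.
\end{proof}

Thus the rule \eqref{eq:rule} returns $\eps_{2n}$ unless it has already returned the exact solution.

\section{Convergence for general operators}\label{sec:conv}

In this section and the next, $K\subset\C$ is a compact set whose complement $\Omega$ is connected. We write $g$ for the Green function of $\Omega$ with pole at infinity, and put $g=+\infty$ if $K$ is polar. For a probability measure $\nu$ let $U^\nu(z)=\int\log|z-\zeta|\,d\nu(\zeta)$.

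\begin{define}
The set $K$ is \emph{admissible} if it has empty interior, or if it is the union of a nonempty compact convex set and a polar set. For a continuous function $\Lambda:\Omega\to(0,\infty)$, the class $\cA(K,\Lambda)$ consists of all bounded operators $A$ on real Hilbert spaces with
\[
\sigma(A)\subset K,\qquad \|(z-A)^{-1}\|\le\Lambda(z)\quad(z\in\Omega).
\]
\end{define}

By Cauchy's formula there is a constant $M$ with $\|A\|\le M$ for all $A\in\cA(K,\Lambda)$.

\subsection{A lemma on logarithmic potentials}

\begin{lemma}\label{lem:pot}
Let $K$ be admissible, let $\nu$ be a probability measure on $K$, and let $u=U^\nu-c$ with $c\in\R$. Suppose that there is a subharmonic function $w$ on $\C$ with $w=|u|$ on $\Omega$. Then $K$ is not polar, and $u\ge g$ on $\Omega$.
\end{lemma}

\begin{proof}
By (B6) it suffices to show that $u\ge0$ on $\Omega$.

\emph{Case 1: $K$ has empty interior.} The subharmonic functions $u+w$ and $2\max(u,0)$ agree on $\Omega$. Every point of $K$ lies in $\overline\Omega$, so by (B4) they agree on $\C$. On the open set $\{u<0\}$ we get $u=-w$, so $u$ is harmonic there. Hence this set does not meet $\supp\nu$. Thus $u\ge0$ on $\supp\nu$, and by (B5) everywhere.

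\emph{Case 2: $K$ is the union of a compact convex set $K_0$ and a polar set.} Since $w$ is locally bounded above, $u$ is bounded on bounded subsets of $\Omega$. By (B3) and (B2), $u$ is harmonic on $\C\setminus K_0$ and $w=|u|$ there. In particular $\supp\nu\subset K_0$.

Every point outside $K_0$ lies on the boundary of an open disc containing $K_0$. It is therefore enough to prove $u\ge0$ on the boundary of such a disc. After an affine change of variable, which only alters $c$, it is the unit disc. The function
\[
u^*(z)=\int\log|1-\bar\zeta z|\,d\nu(\zeta)-c
\]
is harmonic near the closed disc and equals $u$ on the circle. Suppose that the minimum of $u$ on the circle is $-m<0$, attained at $z_0$. On the circle $w=|u|\le u^*+2m$, so the same bound for $w$ holds in the disc. Near $z_0$ we have $w=-u$. Hence $u+u^*+2m\ge0$ at the points of the disc near $z_0$, with equality at $z_0$. The outward radial derivative of $u+u^*$ at $z_0$ is therefore nonpositive. But since $|z_0|=1$, this derivative equals
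\[
\int\re\Bigl(\frac{z_0}{z_0-\zeta}-\frac{\bar\zeta z_0}{1-\bar\zeta z_0}\Bigr)d\nu(\zeta)
=\int\re\Bigl(\frac{z_0}{z_0-\zeta}-\frac{\zeta}{z_0-\zeta}\Bigr)d\nu(\zeta)=1 .
\]
This contradiction completes the proof.
\end{proof}

\subsection{Convergence of the diagonal approximants}

Let $A\in\cA(K,\Lambda)$, $\|b\|=1$ and $n<n_*$. Introduce
\[
\hat q=\frac{q_n}{\|v_n\|},\qquad \hat p=\frac{p_n}{\|v_n\|},\qquad
t(z)=\frac{(z-A)^{-1}v_n}{\|v_n\|},\qquad \phi=f\cdot f,\qquad \psi=t\cdot t .
\]
By \eqref{eq:err}, $N_n/\|v_n\|=\hat qf-t$. The divisibility \eqref{eq:div} now reads
\begin{equation}\label{eq:key}
\hat p=\hat q\,\phi-2f\cdot t+\frac{\psi}{\hat q}\qquad\text{on }\Omega .
\end{equation}
The functions $\phi$, $\psi$ and $f\cdot t$ are holomorphic on $\Omega$ and bounded by $\Lambda^2$. Moreover $z^2\phi$ and $z^2\psi$ are $1+O(1/z)$ at infinity, with a constant depending only on $M$. So, as $A$, $b$ and $n$ vary, $\phi$ and $\psi$ range over a normal family on $\Omega$ which does not have $0$ as a limit.

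\begin{lemma}\label{lem:count}
For every compact $E\subset\Omega$, the number of zeros of $q_n$ in $E$ is bounded by a constant depending only on $K$, $\Lambda$ and $E$.
\end{lemma}

\begin{proof}
By \eqref{eq:key} the quotient $\psi/\hat q$ is holomorphic on $\Omega$. So the zeros of $q_n$ in $\Omega$ are zeros of $\psi$, counted with multiplicity. Since $\Omega$ is connected, Hurwitz's theorem bounds the number of zeros of $\psi$ in $E$ uniformly over the normal family.
\end{proof}

Admissibility was not used in this lemma. We now come to the main result.

\begin{theorem}\label{th:conv}
Let $K$ be admissible, let $E\subset\Omega$ be compact, and let $\delta>0$ and $\theta>\max_Ee^{-g}$. There is a constant $C=C(K,\Lambda,E,\delta,\theta)$ such that, for all $A\in\cA(K,\Lambda)$, all $b$ and all $n<n_*$,
\begin{equation}\label{eq:conv}
\|(z-A)^{-1}b-R_n(z)\|\le C\,\theta^{2n}\|b\|
\end{equation}
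at every $z\in E$ whose distance from the zeros of $q_n$ is at least $\delta$. For $\delta\le\min_E1/\Lambda$, this includes all real $z\in E$.
\end{theorem}

\begin{proof}
The last sentence follows from Theorem \ref{th:poles}(ii). Suppose that no $C$ exists. Then there is a sequence of data $(A,b,n,z)$, with $\|b\|=1$, along which the left side of \eqref{eq:conv} divided by $\theta^{2n}$ tends to infinity. We suppress the index of the sequence and pass to subsequences freely.

All zeros of $q_n$ lie in $\{|\zeta|\le M\}$, so $\|v_n\|\le(2M)^{2n}$. By \eqref{eq:err} the left side of \eqref{eq:conv} is at most $\Lambda(z)(2M/\delta)^{2n}$. Hence $n\to\infty$. We may assume that
\[
z\to z_*\in E,\qquad \frac1{2n}\log\|v_n\|\to c\in[-\infty,\infty),\qquad \phi\to\phi_*,\qquad\psi\to\psi_* ,
\]
where $\phi_*,\psi_*\not\equiv0$. We may also assume that the normalized zero counting measures of $q_n$ converge to a probability measure $\nu$. By Lemma \ref{lem:count}, $\supp\nu\subset K$. Since $z$ stays at distance at least $\delta$ from the zeros, $\frac1{2n}\log|q_n(z)|\to U^\nu(z_*)$. Therefore \eqref{eq:err} gives
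\begin{equation}\label{eq:contra}
\log\theta\le c-U^\nu(z_*).
\end{equation}
In particular $c$ is finite. Put $u=U^\nu-c$.

Let $Z\subset\Omega$ be the discrete set of zeros of $\phi_*\psi_*$. The zeros of $q_n$ in $\Omega$ are zeros of $\psi$, so they accumulate in $\Omega$ only at points of $Z$. Thus $\frac1{2n}\log|\hat q|\to u$ locally uniformly on $\Omega\setminus Z$. Consider the three terms on the right of \eqref{eq:key} at a point of $\Omega\setminus Z$. The middle one is bounded. If $u>0$, the first is exponentially large and the third is exponentially small. If $u<0$, their roles are exchanged. Hence
\begin{equation}\label{eq:absu}
\frac1{2n}\log|\hat p|\to|u|\qquad\text{locally uniformly on }\Omega\setminus(Z\cup\{u=0\}).
\end{equation}
The excluded set has zero area, because $u$ is a nonconstant harmonic function on the domain $\Omega$.

Now $\hat p$ is a polynomial. By \eqref{eq:absu} on large circles and the maximum principle, the subharmonic functions $\frac1{2n}\log|\hat p|$ are locally uniformly bounded above on all of $\C$. By (B1) a subsequence converges in $L^1_{\rm loc}(\C)$ to a subharmonic function $w$. By \eqref{eq:absu} and (B2), $w=|u|$ on $\Omega$.

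Lemma \ref{lem:pot} now shows that $u(z_*)\ge g(z_*)>-\log\theta$. This contradicts \eqref{eq:contra}.
\end{proof}

\subsection{The rate of the $\eps$-algorithm}

\begin{theorem}\label{th:vea}
Consider the iteration \eqref{eq:iter} with $1\notin\sigma(A)$.
\begin{enumerate}[\rm(i)]
\item Let $K$ be admissible, $1\notin K$ and $\theta>e^{-g(1)}$. There is a constant $C=C(K,\Lambda,\theta)$ such that
\[
\|s-\eps_{2n}\|\le C\,\theta^{2n}\|s-s_0\|
\]
for all $A\in\cA(K,\Lambda)$, all $s_0$ and all $n$. In particular, if $K$ is convex, this holds with $C=C(K,\theta)$ for all real matrices, of any size, whose numerical range lies in $K$.
\item Let $H$ be infinite dimensional, and let $K_0$ be the convex hull of the essential spectrum of $A$. If $1\notin K_0$ and $g_0$ is the Green function of $\C\setminus K_0$, then
\[
\limsup_{n\to\infty}\|s-\eps_{2n}\|^{1/2n}\le e^{-g_0(1)}<1 .
\]
For compact $A$ the limit is zero.
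\item Let $K$ be non-polar and symmetric about the real axis, with $1\notin K$. There are a normal operator $A$ with $\sigma(A)\subset K$ and a unit vector $\xi$ such that $\|\pi(A)\xi\|\ge e^{-2ng(1)}$ for every polynomial $\pi$ with $\deg\pi\le2n$ and $\pi(1)=1$. So no Krylov subspace method improves on the exponent in {\rm(i)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Theorem \ref{th:conv} with $E=\{1\}$, and use $\|b\|\le(1+M)\|s-s_0\|$. For $n\ge n_*$ the error is zero. If the numerical range lies in $K$, one may take $\Lambda(z)=1/\dist(z,K)$.

(ii) By the analytic Fredholm theorem, $\sigma(A)\setminus K_0$ is discrete in $\C\setminus K_0$, and hence polar. So $K=K_0\cup\sigma(A)$ is admissible and has Green function $g_0$. Apply (i) with $\Lambda(z)=\|(z-A)^{-1}\|$. For compact $A$ we have $K_0=\{0\}$ and $g_0=+\infty$.

(iii) Let $\omega$ be the harmonic measure of $\Omega\cup\{\infty\}$ at the point $1$. Take $H=\{h\in L^2(\omega):h(\bar x)=\overline{h(x)}\}$, let $A$ be multiplication by $x$, and let $\xi=1$. By Jensen's inequality and (B7), $\log\|\pi(A)\xi\|\ge\int\log|\pi|\,d\omega\ge-2ng(1)$.
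\end{proof}

\begin{remark}
If the spectral radius of $A$ is $r<1$, then $e^{-g_0(1)}\le r$. Thus the rate of the algorithm is never worse than the spectral radius of the iteration. Part {\rm(ii)} also covers divergent iterations, for instance whenever the essential spectrum lies in $\{\re z<1\}$. Since the constant in {\rm(i)} does not depend on $s_0$, the restarted algorithm converges geometrically as soon as $C\theta^{2n}<1$.
\end{remark}

\section{Spectra of general shape}\label{sec:beyond}

We now drop admissibility. The answer depends on whether the operator is normal.

\subsection{Normal operators and symplectic ensembles}

Let $A$ be normal, and let $\mu_b$ be the spectral measure of $b$, so that $A^ib\cdot A^jb=\int\zeta^i\bar\zeta^j\,d\mu_b(\zeta)$. Put
\[
D_n(\zeta_1,\dots,\zeta_n)=\prod_{i<j}|\zeta_i-\zeta_j|^2\,|\zeta_i-\bar\zeta_j|^2 .
\]

\begin{lemma}\label{lem:rmt}
For normal $A$,
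\begin{equation}\label{eq:rmt}
\tau_{2n}[b]=\frac1{n!}\int D_n(\zeta_1,\dots,\zeta_n)\,d\mu_b(\zeta_1)\cdots d\mu_b(\zeta_n).
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha_i(\zeta)=\zeta^i$ and $\gamma_i(\zeta)=(\bar\zeta^i-\zeta^i)/(\bar\zeta-\zeta)$, the latter extended by continuity to real $\zeta$. By \eqref{eq:form}, $\langle x^i,x^j\rangle=\int(\alpha_i\gamma_j-\alpha_j\gamma_i)\,d\mu_b$. Apply (A3). The determinant there is the Vandermonde determinant of $\zeta_1,\bar\zeta_1,\dots,\zeta_n,\bar\zeta_n$ divided by $\prod_i(\bar\zeta_i-\zeta_i)$, which is $D_n$.
\end{proof}

\begin{theorem}\label{th:normal}
Let $1\notin K$ and $\theta>e^{-g(1)}$, where $K$ need not be admissible. There is an $n_0=n_0(K,\theta)$ such that
\[
\|s-\eps_{2n}\|\le\theta^{2n}\|s-s_0\|\qquad(n\ge n_0)
\]
for every normal $A$ with $\sigma(A)\subset K$. If $A$ is symmetric and $1\notin\sigma(A)$, then for every $n$
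\begin{equation}\label{eq:sym}
\|s-\eps_{2n}\|\le(n+1)^{3/2}\,\|\pi(A)^2(s-s_0)\|
\end{equation}
for all real polynomials $\pi$ with $\deg\pi\le n$ and $\pi(1)=1$.
\end{theorem}

\begin{proof}
We may assume $n<n_*$. Then $\tau_{2n}[b]>0$. By \eqref{eq:rmt} also $\tau_{2n}[(1-A)^2\xi]>0$, since the two spectral measures are equivalent.

We claim that, for large $n$, among any points $\zeta_0,\dots,\zeta_n$ with $\zeta_j,\bar\zeta_j\in K$ there is one such that
\begin{equation}\label{eq:choice}
\prod_{j\ne i}\frac{|\zeta_i-\zeta_j|\,|\zeta_i-\bar\zeta_j|}{|1-\zeta_j|^2}\le\theta^{2n}.
\end{equation}
Otherwise, take configurations with $n\to\infty$ which violate \eqref{eq:choice} for every $i$. Along a subsequence, the normalized counting measures of the points $\zeta_j,\bar\zeta_j$ converge to a measure $\nu$ on $K$. Each $x\in\supp\nu$ is a limit of points $\zeta_i$ or $\bar\zeta_i$, and the product in \eqref{eq:choice} is unchanged when $\zeta_i$ is conjugated. Upper semicontinuity of the logarithm gives $U^\nu(x)-U^\nu(1)\ge\log\theta$. By (B5) and (B6), $U^\nu-U^\nu(1)-\log\theta\ge g$ on $\Omega$. At the point $1$ this contradicts the choice of $\theta$, and the claim follows.

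Let $D_n^{(i)}$ denote $D_n$ evaluated at the points other than $\zeta_i$. The claim gives
\[
D_{n+1}(\zeta_0,\dots,\zeta_n)\le\theta^{4n}\sum_{i=0}^nD_n^{(i)}\prod_{j\ne i}|1-\zeta_j|^4 .
\]
Integrate against $\mu_\xi$ in each variable. By \eqref{eq:rmt} we obtain $\tau_{2n+2}[\xi]\le\theta^{4n}\|\xi\|^2\,\tau_{2n}[(1-A)^2\xi]$. The first assertion now follows from \eqref{eq:ratio}.

For symmetric $A$ the points are real, and $D_n$ is the fourth power of the Vandermonde determinant. Lagrange's formula $1=\sum_i\pi(\zeta_i)\prod_{j\ne i}(1-\zeta_j)/(\zeta_i-\zeta_j)$ and H\"older's inequality give
\[
D_{n+1}\le(n+1)^3\sum_{i=0}^n\pi(\zeta_i)^4D_n^{(i)}\prod_{j\ne i}(1-\zeta_j)^4 .
\]
Integrating as before yields \eqref{eq:sym}.
\end{proof}

\begin{remark}
If $1-A$ is positive definite with condition number $\kappa$, then \eqref{eq:sym} with a Chebyshev polynomial gives
\[
\|s-\eps_{2n}\|\le4(n+1)^{3/2}\Bigl(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Bigr)^{2n}\|s-s_0\| .
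\]
The exponent is that of $2n$ steps of the conjugate gradient method.
\end{remark}

\begin{remark}
Formula \eqref{eq:rmt} is the partition function of a planar symplectic ensemble \cite{AEP}. For symmetric $A$ it is that of a $\beta=4$ ensemble, and $\langle F,G\rangle=\int(FG'-F'G)\,d\mu_b$. Theorem \ref{th:poles} and Lemma \ref{lem:count} therefore locate the zeros of the even $\beta=4$ skew-orthogonal polynomials of any measure with compact infinite support. They are non-real, and they lie in the closed disc whose diameter is the convex hull of the support. They avoid the open discs whose diameters are the gaps of the support. Only boundedly many lie in any compact set disjoint from the support.
\end{remark}

\subsection{Divergence for a non-convex spectrum}

By \eqref{eq:ratio}, a tau-function is a product of squared errors. We construct a large tau-function from vectors of small norm, which forces one of the errors to be large.

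\begin{theorem}\label{th:counter}
There are a closed Jordan region $K$ with $1\notin K$ and constants $C,c>0$ with the following property. For infinitely many $k$ there are an operator $A$ with $\sigma(A)\subset K$ and $\|(z-A)^{-1}\|\le C/\dist(z,K)$, and a starting vector $s_0\ne s$, such that
\[
\|s-\eps_{2k}\|\ge e^{ck}\|s-s_0\| .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the operator.} Let $\eta=2^{-201}$ and
\[
L=\{x:\tfrac12\le|x|\le2,\ |\arg x|\le\pi-\eta\},\qquad K=1-L .
\]
Let $\mathcal P$ be the closure of the real polynomials in $L^2(\partial L,|dx|)$. By symmetry it is a real Hilbert space. Let $H$ be its dual, let $B$ be the transpose of multiplication by $x$, and put $A=1-B$. By Runge's theorem $\sigma(A)\subset K$ and $\|(z-A)^{-1}\|\le1/\dist(z,K)$.

Let $m$ be a large integer and $n=200m$. Let $\Gamma$ be the arc of the unit circle contained in $L$, and define
\[
\xi(h)=\frac1{2\pi i}\int_\Gamma h(x)\,x^{-n}\Bigl(\frac{(1+x)^2}{x}\Bigr)^m\frac{dx}x
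=\frac1{2\pi}\int_{-\pi+\eta}^{\pi-\eta}h(e^{i\vartheta})e^{-in\vartheta}|1+e^{i\vartheta}|^{2m}d\vartheta .
\]
The path may be deformed onto the inner or the outer part of $\partial L$, so $\xi\in H$. Polynomials are dense in $C(\Gamma)$, so the vectors $B^l\xi$ are linearly independent. Hence $n_*=\infty$ for every vector used below. Constants denoted by $C$ do not depend on $m$.

\emph{Step 2: the norms are small.} For $0\le l\le 2n$ put $j=l-n$. By the Cauchy--Schwarz inequality, $\|B^l\xi\|$ is at most $C$ times the maximum of
\[
\Phi(x)=|x|^j\bigl(|1+x|^2/|x|\bigr)^m
\]
on either of the two deformed paths. For $j\ge0$ take the inner one. Where $|x|\ge0.9$ it runs along the radial edges, so $|1+x|\le0.2$ and $\Phi\le10^{-m}$. Elsewhere $\Phi\le0.9^j5^m$. For $j<0$ take the outer path and use the symmetry $x\mapsto1/x$. Since $5\cdot0.9^{50}<0.1$, we get $\|B^l\xi\|\le C\,10^{-m}$ for $|j|\ge50m$, and $\|B^l\xi\|\le C\,5^m$ for all $j$. Among the even $l$, at most $50m$ have $|j|<50m$ and at least $150m$ do not. Therefore
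\begin{equation}\label{eq:small}
\prod_{k=0}^n\|B^{2k}\xi\|\le C^n10^{-100m^2}.
\end{equation}

\emph{Step 3: a Hankel determinant is not small.} Reversing the columns of $(\xi(x^{i+j}))_{0\le i,j\le n}$ gives the Toeplitz matrix $T$ of the weight $|1+x|^{2m}$ on $\Gamma$. Let $T_0$ be the Toeplitz matrix of the same weight on the whole circle, and let $\|\cdot\|_2$ be the normalized $L^2$ norm on the circle. For monic $h$ we have $\|(1+x)^mh\|_2\ge1$. As $\det T_0$ is a product of squares of such norms, $\det T_0\ge1$.

If $\deg h\le n$, then $\|h\|_2$ is at most $2^n$ times the Mahler measure of $h$. This measure equals that of $(1+x)^mh$, so $\|h\|_2\le2^n\|(1+x)^mh\|_2$. Off $\Gamma$ the weight is at most $\eta^{2m}$, and $\eta^{2m}4^n\le\frac12$. Hence $T\ge\frac12T_0$ as quadratic forms, and $\det T\ge2^{-n-1}$.

\emph{Step 4: a tau-function is not small.} For $\lambda\ge0$ consider on $H$ the symmetric form $v(1)v'(1)+\lambda\,v\cdot v'$, where $v(1)$ is the value of the functional $v$ on the constant polynomial. For $1\le\lambda\le2$ these are inner products, equivalent to the original one with constants independent of $m$. The corresponding $\tau_{2n+2}[\xi]$ is a polynomial in $\lambda$ of degree at most $n+1$.

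At $\lambda=0$ it is the tau-function of the scalar sequence $\xi((1-x)^k)$. This sequence has the same Hankel determinants as $\xi(x^k)$. By Lemma \ref{lem:scalar} and Step 3, the value at $\lambda=0$ is at least $4^{-n-1}$. By the extremal property of Chebyshev polynomials, that value is at most $6^{n+1}$ times the maximum on $[1,2]$. So there is a $\lambda\in[1,2]$ with
\begin{equation}\label{eq:large}
\tau_{2n+2}[\xi]\ge24^{-n-1}.
\end{equation}
We equip $H$ with this inner product. The resolvent bound and \eqref{eq:small} persist with a new $C$.

\emph{Step 5: conclusion.} Let $E_k=\|s-\eps_{2k}\|$ for the initial error $\xi_k=B^{2(n-k)}\xi$. Since $(1-A)^2\xi_k=\xi_{k-1}$, formula \eqref{eq:ratio} telescopes to $\tau_{2n+2}[\xi]=\prod_{k=0}^nE_k^2$. By \eqref{eq:small} and \eqref{eq:large}, for large $m$ there is a $k\le n$ with
\[
E_k/\|\xi_k\|\ge e^{cn}\ge e^{ck},
\]
where $c>0$ does not depend on $m$. Theorem \ref{th:poles}(ii) and \eqref{eq:ratio} give $E_k/\|\xi_k\|\le C^k$. Hence $k\to\infty$ as $m\to\infty$.
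\end{proof}

\section{Conclusion and discussions}\label{sec:concl}

For linear iterations, the skew-orthogonal polynomials behind the vector $\eps$-algorithm have properties parallel to those that make orthogonal polynomials useful. Their tau-functions are positive, their zeros are confined, and they grow at the rate of the Green function. Consequently the algorithm does not break down, and it converges at the optimal worst-case rate when the spectrum is enclosed in an admissible set or the operator is normal.

Several questions remain. All our results concern real data and exact arithmetic, and we have not studied rounding errors or nonlinear iterations. The constant in Theorem \ref{th:conv} comes from a compactness argument, and an explicit bound like \eqref{eq:sym} for non-normal matrices would be useful. Theorem \ref{th:counter} disproves the uniform estimate for one non-convex region, with an operator and a starting vector that vary with $k$. It would be interesting to characterize the sets $K$ for which the estimate holds. Finally, the lattice of \cite{CHHL} also involves Pfaffians with odd index, which depend on auxiliary single moments. We have not examined when these are nonzero.

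\appendix

\section{On Pfaffians and potentials}\label{app}

\subsection{Pfaffians}
\begin{enumerate}[({A}1)]
\item For a skew-symmetric matrix $X$ of even order, $\Pf(YXY^{\top})=\det Y\,\Pf X$.
\item If $\tau_{2n}\ne0$, then $q_n$ satisfies \eqref{eq:sop}, and it is the only monic polynomial of degree $2n$ orthogonal to all polynomials of lower degree \cite[Section 2]{CHHL}.
\item (De Bruijn \cite{dB}.) For functions $\alpha_i,\gamma_i\in L^2(\mu)$,
\[
\Pf\Bigl(\int(\alpha_i\gamma_j-\alpha_j\gamma_i)\,d\mu\Bigr)_{0\le i,j<2n}
=\frac1{n!}\int\det\bigl[\alpha_i(\zeta_k),\gamma_i(\zeta_k)\bigr]_{\substack{0\le i<2n\\1\le k\le n}}\,\prod_{k=1}^nd\mu(\zeta_k).
\]
\end{enumerate}

\subsection{Potentials}
Statement (B1) is \cite[Theorem 4.1.9]{Hor}. The others are standard and follow from \cite[Chapters 2--5]{Ran}. As before, $\Omega=\C\setminus K$ is connected.
\begin{enumerate}[({B}1)]
\item A sequence of subharmonic functions on a domain which is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function.
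\item Two subharmonic functions that agree almost everywhere on an open set agree everywhere on it.
\item A locally bounded harmonic function extends harmonically across a relatively closed polar set.
\item A domain is non-thin at each point of its closure. That is, if $w$ is subharmonic on $\C$ and $z\in\overline\Omega$, then $w(z)=\limsup_{\Omega\ni z'\to z}w(z')$.
\item If $\nu$ has compact support and $U^\nu\ge c$ on $\supp\nu$, then $U^\nu\ge c$ on $\C$.
\item If $u\ge0$ is harmonic on $\Omega$ and $u(z)=\log|z|+O(1)$ at infinity, then $K$ is not polar and $u\ge g$.
\item If $K$ is not polar and $\omega$ is the harmonic measure of $\Omega\cup\{\infty\}$ at $z\in\Omega$, then $\log|\pi(z)|\le\int\log|\pi|\,d\omega+g(z)\deg\pi$ for every polynomial $\pi\neq0$.
\end{enumerate}

\small
\begin{thebibliography}{99}

\bibitem{AEP} G. Akemann, M. Ebke and I. Parra, Skew-orthogonal polynomials in the complex plane and their Bergman-like kernels, \emph{Comm. Math. Phys.} 389 (2022), 621--659.

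\bibitem{dB} N. G. de Bruijn, On some multiple integrals involving determinants, \emph{J. Indian Math. Soc.} 19 (1955), 133--151.

\bibitem{CHHL} X.-K. Chang, Y. He, X.-B. Hu and S.-H. Li, Partial-skew-orthogonal polynomials and related integrable lattices with Pfaffian tau-functions, \emph{Comm. Math. Phys.} 364 (2018), 1069--1119; arXiv:1712.06382.

\bibitem{Gonchar} A. A. Gonchar, On uniform convergence of diagonal Pad\'e approximants, \emph{Mat. Sb.} 118 (1982), 535--556.

\bibitem{GM} P. R. Graves-Morris, Vector valued rational interpolants I, \emph{Numer. Math.} 42 (1983), 331--348.

\bibitem{GBW} P. R. Graves-Morris, G. A. Baker Jr. and C. F. Woodcock, Cayley's theorem and its application in the theory of vector Pad\'e approximants, \emph{J. Comput. Appl. Math.} 66 (1996), 255--265.

\bibitem{GMJ} P. R. Graves-Morris and C. D. Jenkins, Vector-valued, rational interpolants III, \emph{Constr. Approx.} 2 (1986), 263--289.

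\bibitem{GR} P. R. Graves-Morris and D. E. Roberts, Problems and progress in vector Pad\'e approximation, \emph{J. Comput. Appl. Math.} 77 (1997), 173--200.

\bibitem{GRS} P. R. Graves-Morris, D. E. Roberts and A. Salam, The epsilon algorithm and related topics, \emph{J. Comput. Appl. Math.} 122 (2000), 51--80.

\bibitem{GS} P. R. Graves-Morris and E. B. Saff, Row convergence theorems for generalised inverse vector-valued Pad\'e approximants, \emph{J. Comput. Appl. Math.} 23 (1988), 63--85.

\bibitem{HJN} J. Hietarinta, N. Joshi and F. W. Nijhoff, \emph{Discrete Systems and Integrability}, Cambridge University Press, 2016.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{McL} J. B. McLeod, A note on the $\eps$-algorithm, \emph{Computing} 7 (1971), 17--24.

\bibitem{Nev} O. Nevanlinna, \emph{Convergence of Iterations for Linear Equations}, Birkh\"auser, 1993.

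\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{RHY} E. K. Ryu, R. Hannah and W. Yin, Scaled relative graphs: nonexpansive operators via 2D Euclidean geometry, \emph{Math. Program.} 194 (2022), 569--619.

\bibitem{SS} Y. Saad and M. H. Schultz, GMRES: a generalized minimal residual algorithm for solving nonsymmetric linear systems, \emph{SIAM J. Sci. Stat. Comput.} 7 (1986), 856--869.

\bibitem{SG} A. Salam and P. R. Graves-Morris, On the vector $\eps$-algorithm for solving linear systems of equations, \emph{Numer. Algorithms} 29 (2002), 229--247.

\bibitem{Sidi} A. Sidi, \emph{Vector Extrapolation Methods with Applications}, SIAM, 2017.

\bibitem{Stahl} H. Stahl, Spurious poles in Pad\'e approximation, \emph{J. Comput. Appl. Math.} 99 (1998), 511--527.

\bibitem{Widom} H. Widom, Polynomials associated with measures in the complex plane, \emph{J. Math. Mech.} 16 (1967), 997--1013.

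\bibitem{Wynn} P. Wynn, Acceleration techniques for iterated vector and matrix problems, \emph{Math. Comp.} 16 (1962), 301--322.

\end{thebibliography}

\end{document}
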